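\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}

\title{Zonoid Mechanisms and Tight Instance-wise Bounds\\ for Unbiased Private Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(\eps,\delta)$-differentially private mechanisms that estimate, without bias, the mean of $n$ points from a bounded domain $K\subseteq\R^d$. Nikolov and Tang proved that, for $p\ge2$, small $\eps$, and $\delta\ll\min\{1/n,\eps^2/d^2\}$, any such mechanism has $\ell_p$ error $\gtrsim\Gamma_p(K)/(\eps n)$ on some neighbor of every dataset, where $\Gamma_p(K)$ measures the smallest ellipsoid containing $K$. In the first part of this paper we find the best possible bound of this kind, up to absolute constants, for every norm, every domain, every dataset, and all $\eps\le1$ and $\delta\le1/2$. For all other privacy parameters we find it up to an additive term equal to the sensitivity of the mean. The answer is given by the smallest sum of a zonoid and a ball that contains $K-K$. In particular, the bound $\Gamma_p(K)/(\eps n)$ holds for $\delta\lesssim\eps^2/d$, this range is sharp, and the bound is attained for every $K$ and every $p\ge 2$ with no logarithmic loss.

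In the second part we allow neighborhoods of any radius. We show how the factor $\sqrt{\log(1/\delta)}$ in the error of Gaussian noise emerges as the radius grows, and we determine the optimal error for the Euclidean ball at every radius. We also show that, in the worst case over domains, no single mechanism is closer to instance optimal than correlated Gaussian noise, up to a constant factor.
\end{abstract}

\section{Introduction}

The classical theory of unbiased estimation has two notions of optimality. An estimator is locally best if it has the least variance at one given value of the parameter, among estimators that are unbiased at all values~\cite{Bar49}. It is uniformly best if it is locally best everywhere. We study both notions for mean estimation under differential privacy~\cite{DMNS06}.

A dataset is a sequence $X=(x_1,\ldots,x_n)$ of points from a bounded domain $K\subseteq\R^d$, and its mean is $\mu(X):=\frac1n\sum_i x_i$. A mechanism $\mech$ is \emph{unbiased} if $\E[\mech(X)]=\mu(X)$ for all $X\in K^n$. We measure error in a norm $\|\cdot\|$ on $\R^d$ with unit ball $B$, and write $\Delta>0$ for the diameter of $K$ in this norm.

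\begin{definition}
Let $\err(\mech,X):=(\E\|\mech(X)-\mu(X)\|^2)^{1/2}$. For an integer $1\le r\le n$, let
\[
\opt_r(X):=\inf_{\mech}\ \sup_{X':\,\dist(X,X')\le r}\err(\mech,X'),
\]
where $\dist$ is the Hamming distance, and the infimum is over mechanisms that are $(\eps,\delta)$-differentially private and unbiased on all of $K^n$.
\end{definition}

Our starting point is the work of Nikolov and Tang~\cite{NT24}. For a matrix $A$, let $\sigma_p(A)$ be the $\ell_p$ norm of the vector of Euclidean lengths of its rows. They define $\Gamma_p(K)$ as the infimum of $\sigma_p(A)$ over all $A$ such that the ellipsoid $AB_2^d$ contains a translate of $K$. Their main theorem says that, for $\ell_p$ error with $p\in[2,\infty]$, a small absolute constant $c$, and every dataset $X$,
\begin{equation}\label{eq:NT}
\opt_1(X)\gtrsim\frac{\Gamma_p(K)}{\eps n}
\qquad\text{if }\ \eps\le c\ \text{ and }\ \delta\le\min\Big\{\frac cn,\frac{c\eps^2}{d^2}\Big\}.
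\end{equation}
They also show that the neighbors cannot be left out, since for $\delta>0$ the error on $X$ itself can be zero. Their upper bound, achieved by correlated Gaussian noise, exceeds \eqref{eq:NT} by the factor
\begin{equation}\label{eq:gap}
\sqrt{\min\{p,\log(2d)\}\log(1/\delta)}.
\end{equation}
This leaves two questions.
\begin{enumerate}
\item What is the true value of $\opt_1(X)$, for an arbitrary norm and without the restrictions in \eqref{eq:NT}?
\item Can one mechanism achieve this value on all datasets at once? If not, does it help to compete against larger neighborhoods?
\end{enumerate}

To answer the first question we replace ellipsoids by zonoids.

\begin{definition}
For a Borel probability measure $\nu$ on $B$ and $a>0$, let
\[
Z_a(\nu):=\Big\{\int f(u)\,u\,d\nu(u)\ :\ |f|\le a,\ \int|f|\,d\nu\le1\Big\}.
\]
For $a>0$ and $b\ge0$, let
\[
\Lambda_{a,b}(K):=\inf\big\{\lambda>0:\ K-K\subseteq\lambda\,(Z_a(\nu)+bB)\ \text{ for some }\nu\big\}.
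\]
\end{definition}

The set $Z_1(\nu)$ is the zonoid with support function $\theta\mapsto\int|\ip{\theta}{u}|\,d\nu(u)$, and $Z_a(\nu)=aZ_1(\nu)$ for $a\le1$. For $a>1$, $Z_a(\nu)$ is a symmetric form of the zonoid trimmed regions of~\cite{KM97}. The next theorem is our main result.

\begin{theorem}\label{thm:main}
For every norm, every bounded $K\subseteq\R^d$, every $n\ge1$, every $X\in K^n$, and all $\eps>0$ and $\delta\in[0,1]$,
\[
\opt_1(X)+\frac{\Delta}{n}\ \asymp\ \frac{\Lambda_{e^\eps-1,\sqrt\delta}(K)}{n}.
\]
If $\eps\le1$ and $\delta\le\frac12$, then
\[
\opt_1(X)\ \asymp\ \frac{\Lambda_{\eps,\sqrt\delta}(K)}{n}.
\]
\end{theorem}

The implied constants are absolute, and the right hand sides do not depend on $X$. The upper bound comes from a mechanism that has $X$ built in as a public reference point, as a locally best estimator does. This mechanism is private and exactly unbiased on all of $K^n$. For the norms in \eqref{eq:NT} we obtain the following.

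\begin{theorem}\label{thm:ellp}
Let the error be measured in $\ell_p$ with $p\in[2,\infty]$, and let $0<\eps\le1$ and $\delta\le\frac12$. For every bounded $K\subseteq\R^d$ and every $X\in K^n$,
\[
\frac{\Gamma_p(K)}{(\eps+\sqrt{d\delta})\,n}\ \lesssim\ \opt_1(X)\ \lesssim\ \frac{\Gamma_p(K)}{\eps n}.
\]
For $K=[-1,1]^d$ the lower bound is tight for all values of the parameters.
\end{theorem}

Thus the bound in \eqref{eq:NT} needs no relation between $\delta$ and $n$, and it holds for all domains exactly when $\delta\lesssim\eps^2/d$. In this range it is tight for every domain, so no part of the factor \eqref{eq:gap} can be added to it. Other norms behave differently. For example, Theorem~\ref{thm:main} gives $\ell_1$ error $O(d/(\eps n))$ for the cube, while the standard Gaussian mechanism has error of order at least $d^{3/2}/(\eps n)$.

We turn to larger neighborhoods. In every norm, $\opt_r(X)\asymp\Lambda_{\eps,\sqrt{\delta/r}}(K)/n$ as long as $r\eps\le1$ and $r\delta\le\frac16$ (Theorems~\ref{thm:ub} and~\ref{thm:lb}). Beyond radius $1/\eps$ a new factor can appear. Let $\ell^*(K):=\E\sup_{x\in K}\ip{g}{x}$, for $g\sim N(0,I)$, be the Gaussian width of $K$.

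\begin{theorem}\label{thm:radius}
Let $c>0$ be a sufficiently small absolute constant, $0<\eps\le1$, $0\le\delta\le c\eps$, and $1\le r\le n$. Put $t:=\min\{1+\eps r,\ \log(\eps/\delta)\}$. For $\ell_2$ error, every bounded $K\subseteq\R^d$, and every $X\in K^n$,
\begin{gather}
\frac{\Lambda_{\eps,\sqrt{\delta/r}}(K)}{n}\ \lesssim\ \opt_r(X)\ \lesssim\ \sqrt t\ \frac{\Lambda_{\eps,\sqrt{\delta/r}}(K)}{n},\label{eq:rad1}\\
\opt_r(X)\ \gtrsim\ \frac{\ell^*(K)}{n}\,\min\Big\{\frac{\sqrt t}{\eps},\ \frac{\ell^*(K)}{\eps\Delta},\ \sqrt{\frac{r}{d\delta}}\Big\}.\label{eq:rad2}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor:radius}
Let $\eps,\delta,r,t$ be as in Theorem~\ref{thm:radius}, and let $X\in K^n$ be arbitrary.
\begin{enumerate}
\item For $K=B_2^d$ and $\ell_2$ error,
\[
\opt_r(X)\ \asymp\ \frac1n\min\Big\{\frac{\sqrt{d(1+\eps r)}}{\eps},\ \frac{\sqrt{d\log(\eps/\delta)}}{\eps},\ \frac d\eps,\ \sqrt{\frac r\delta}\Big\}.
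\]
\item For $\ell_p$ error with $p\in[2,\infty]$ and every $K$, we have $\opt_r(X)\gtrsim\Gamma_p(K)/\big((\eps+\sqrt{d\delta/r})\,n\big)$.
\item If, in addition, the closed convex hull of $K$ is a zonoid, $\delta\le\eps^2/d$, and $t\le\Gamma_p(K)^2/\Delta^2$, then $\opt_r(X)\gtrsim\sqrt t\ \Gamma_p(K)/(\eps n)$.
\end{enumerate}
\end{corollary}

Zonoids include ellipsoids, boxes, and zonotopes. For constant $p$, and under its stated conditions, part~3 shows that Gaussian noise is optimal up to a constant on every neighborhood of radius $\log(1/\delta)/\eps$. It is natural to guess that this holds for all domains, perhaps with another mechanism in place of Gaussian noise. Our last theorem refutes this guess and answers the second question. Define the \emph{competitive ratio of $\mech$ at radius $r$} as $\sup_X\err(\mech,X)/\opt_r(X)$.

\begin{theorem}\label{thm:uniform}
Let $c$ be as above, $0<\eps\le1$, $\delta\le c\eps$, and $n\ge d/\eps$. Suppose that $L:=\log(\eps/\delta)\le\sqrt d$.
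\begin{enumerate}
\item For $\ell_p$ error with any $p\in[2,\infty]$, there is a domain $K\subseteq\R^d$ on which every $(\eps,\delta)$-differentially private mechanism has competitive ratio $\gtrsim\sqrt{\min\{p,\log(2d)\}\,L}$ at radius $1$.
\item For $\ell_2$ error, there is a domain $K\subseteq\R^d$ on which every such mechanism has competitive ratio $\gtrsim\min\{\sqrt L,\sqrt{d/(\eps r)}\}$ at every radius $r$.
\end{enumerate}
\end{theorem}

When $\delta\le\eps^2/d$ we have $L\asymp\log(1/\delta)$. So, in the range of the theorem, \eqref{eq:gap} is the best competitive ratio that any mechanism can guarantee at radius~$1$. A constant ratio can require radius $\Omega(d/\eps)$.

Two things remain undetermined. If $\eps>1$ or $\delta>\frac12$, Theorem~\ref{thm:main} does not resolve errors below the sensitivity $\Delta/n$. For $r\gg1/\eps$ and a general domain we have no formula for $\opt_r$; in $\ell_2$ we have \eqref{eq:rad1}, each end of which is attained by some domain. We also make no claims about running time.

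To our knowledge, \eqref{eq:NT} was the strongest instance-wise bound for unbiased mechanisms on general domains. It extends a bound of Edmonds, Nikolov, and Ullman~\cite{ENU20} for noise-adding mechanisms. Liu, Upadhyay, and Zou~\cite{LUZ24} proved factorization norm lower bounds for possibly biased mechanisms, which hold for additive noise or on a worst-case dataset of unrestricted size. Kamath et al.~\cite{KMRSSU23} studied the trade-off between bias, variance, and privacy in one dimension. For $n=1$ our problem is that of designing an unbiased local randomizer, solved for the Euclidean ball and $\delta=0$ in~\cite{DJW18,AFT22}. Related local benchmarks appear in~\cite{AD20,HLY21,Tak26}.

Much more is known about worst-case error. Steinke and Ullman~\cite{SU16} obtained the factor $\sqrt{\log(1/\delta)}$ for the cube when $\delta\le n^{-1-\Omega(1)}$; see also~\cite{CWZ21,LT24}. Kattis and Nikolov~\cite{KN17} proved worst-case lower bounds in terms of Gaussian width. Recent bounds for continual counting~\cite{BDL26,HL26} show that both factors in \eqref{eq:gap} can be needed in the worst case when $p=\infty$. The main new ingredient in Theorem~\ref{thm:uniform} is therefore the upper bound on $\opt_r(X)$.

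\paragraph{Techniques.}
The proof of \eqref{eq:NT} in~\cite{NT24} shows that the covariance ellipsoid of $\mech(X)$ contains a scaled copy of $K$. We follow the same plan, but use the zonoid generated by the whole output distribution. The difference of two neighboring output densities splits into a part with bounded likelihood ratio and a part of mass $O(\delta)$. The first part moves the mean within the zonoid, and the second within a ball.

For the converse, we treat the ball by disclosing each point with probability $\delta$, as in~\cite{NT24,KMRSSU23}. For the zonoid we draw one sample from a tilt of $\nu$, as in the randomizers of~\cite{DJW18}. The tilt depends on all points in which the input differs from the reference dataset. Its normalizing constant would cause bias, which we cancel exactly by multiplying by an independent private estimate of that constant. Grothendieck's inequality relates zonoids to $\Gamma_p$ with no loss in $p$.

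For large radii we use correlation arguments in the fingerprinting tradition~\cite{BUV14,DSSUV15}, combined with group privacy as in~\cite{SU16}. To allow $\delta$ far above $1/n$, we bound the privacy failures of all points together, through the operator norm of the matrix of test vectors.

\paragraph{Notation.}
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants. Logarithms are natural, and $1/0=\infty$. For a random vector $Y$ we write $\|Y\|_{L_2}:=(\E\|Y\|^2)^{1/2}$. The support function of $K$ is $h_K(\theta):=\sup_{x\in K}\ip{\theta}{x}$, and $w_K(\theta):=h_K(\theta)+h_K(-\theta)$ is the support function of $K-K$. We write $\|\cdot\|_{op}$ for the spectral norm and $\preceq$ for the positive semidefinite order.

\section{Zonoid Mechanisms}

In this section we construct our mechanisms and prove the properties of $\Lambda$ that we need.

\subsection{Preliminaries on Differential Privacy}

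Distributions $P$ and $Q$, with densities $p$ and $q$ with respect to $P+Q$, are \emph{$(\eps,\delta)$-indistinguishable} if $\int(p-e^\eps q)_+\le\delta$ and $\int(q-e^\eps p)_+\le\delta$. A mechanism is $(\eps,\delta)$-differentially private, or $(\eps,\delta)$-DP, if its output distributions on datasets at distance~$1$ are $(\eps,\delta)$-indistinguishable. At distance at most $k$ they are then $(k\eps,\ \delta\sum_{j<k}e^{j\eps})$-indistinguishable; this is group privacy. We use composition and post-processing freely. A standard Laplace variable $\xi$ has mean $0$ and variance $2$, and adding it to a statistic of sensitivity $\gamma$ is $(\gamma,0)$-DP.

\begin{lemma}\label{lm:twopoint}
If $P$ and $Q$ are $(1,\frac12)$-indistinguishable distributions on $\R^d$, then for all $x,x'\in\R^d$,
\[
\|x-x'\|^2\le4e\,\big(\E_{Y\sim P}\|Y-x\|^2+\E_{Y\sim Q}\|Y-x'\|^2\big).
\]
In particular, $\|x-x'\|\le5\rho$ if both expectations are at most $\rho^2$.
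\end{lemma}
\begin{proof}
We have $\int\min\{p,q\}\ge\frac1e\int\min\{p,eq\}\ge\frac1{2e}$. Integrate $\|x-x'\|^2\le2\|y-x\|^2+2\|y-x'\|^2$ against $\min\{p,q\}$.
\end{proof}

\subsection{Basic Properties of $\Lambda_{a,b}(K)$}

The set $Z_a(\nu)$ is convex, symmetric, and contained in both $B$ and $aZ_1(\nu)$. For $s\ge1$ we have $Z_a(\nu)\subseteq Z_{sa}(\nu)\subseteq sZ_a(\nu)$. It follows that $\Lambda_{a,b}(K)$ is non-increasing in $a$ and $b$, and that
\begin{equation}\label{eq:basic}
\Lambda_{sa,sb}(K)\ge\frac{\Lambda_{a,b}(K)}{s}\quad(s\ge1),
\qquad\qquad
\frac{\Delta}{1+b}\le\Lambda_{a,b}(K)\le\frac\Delta b.
\end{equation}
Comparing support functions by the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ellipsoid}
Z_1(\nu)\subseteq\Sigma_\nu^{1/2}B_2^d,\qquad\text{where }\ \Sigma_\nu:=\int uu^T\,d\nu(u).
\end{equation}
As an example, if $\nu$ is uniform on the standard basis, then $Z_1(\nu)=\frac1d[-1,1]^d$. So $\Lambda_{\eps,0}([-1,1]^d)\le2d/\eps$ for $\eps\le1$ in every $\ell_p$ norm, including $\ell_1$.

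\subsection{Connection to $\Gamma_p$}

We use these facts from~\cite{NT24}, valid for $p\in[2,\infty]$. The function $\Gamma_p$ is translation invariant, monotone under inclusion, homogeneous, and subadditive under Minkowski sums. It satisfies $\Gamma_p([-1,1]^d)=d^{1/2+1/p}$. For every bounded $K$ there is a diagonal matrix $D$ such that
\begin{equation}\label{eq:diag}
\Gamma_2(DK)=\Gamma_p(K)\qquad\text{and}\qquad\|Dy\|_2\le\|y\|_p\ \text{ for all }y.
\end{equation}
We also use Krivine's form of Grothendieck's inequality~\cite{Kri79} (see also~\cite{AN06}). It provides $\pm1$-valued random variables $\alpha_v$ and $\beta_z$ on a common probability space, indexed by Euclidean unit vectors $v,z\in\R^d$, with $\E[\alpha_v\beta_z]=\kappa_0\ip vz$. Here $\kappa_0=\frac2\pi\log(1+\sqrt2)>\frac12$.

\begin{lemma}\label{lm:gamma}
Let $\|\cdot\|$ be the $\ell_p$ norm, with $p\in[2,\infty]$.
\begin{enumerate}
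\item For every $d\times d$ matrix $A$ there is a $\nu$ with $AB_2^d\subseteq2\sigma_p(A)\,Z_1(\nu)$.
\item For every $\nu$ and all $a,b\ge0$, we have $\Gamma_p(aZ_1(\nu)+bB)\le a+b\sqrt d$.
\end{enumerate}
Consequently, for $0<a\le1$ and $b\ge0$,
\begin{equation}\label{eq:gamma}
\frac{\Gamma_p(K)}{a+b\sqrt d}\ \le\ \Lambda_{a,b}(K)\ \le\ \frac{4\,\Gamma_p(K)}{a}.
\end{equation}
\end{lemma}
\begin{proof}
For part 1, assume $A\ne0$, and write its $j$-th row as $s_jv_j$ with $s_j\ge0$ and $v_j$ a unit vector. Let $U_j:=s_j\alpha_{v_j}/\sigma_p(A)$, so that $\|U\|_p=1$, and let $\nu$ be the law of $U$. For a unit vector $z$, the function $f(u):=\E[\beta_z\mid U=u]$ has $|f|\le1$ and
\[
\int f(u)\,u\,d\nu(u)=\E[\beta_zU]=\frac{\kappa_0}{\sigma_p(A)}Az.
\]
Part 1 follows by the convexity and symmetry of $Z_1(\nu)$.

For part 2, the convexity of the $\ell_{p/2}$ norm gives $\sigma_p(\Sigma_\nu^{1/2})^2\le\int\|u\|_p^2\,d\nu\le1$. So $\Gamma_p(Z_1(\nu))\le1$ by \eqref{eq:ellipsoid}. Also $B\subseteq d^{1/2-1/p}B_2^d$, so $\Gamma_p(B)\le\sqrt d$. Now use subadditivity.

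The left inequality in \eqref{eq:gamma} follows from part 2, since $K-K$ contains a translate of $K$. The right one follows from part 1, since $K-K\subseteq2AB_2^d$ whenever $AB_2^d$ contains a translate of $K$.
\end{proof}

\subsection{Mechanisms for General Domains}

We first give three mechanisms that estimate a sum of $n$ vectors without bias. Their error depends on the number $k$ of nonzero vectors in the input. No bound on $k$ is known in advance, and privacy holds for all inputs. For each $z\in Z_a(\nu)$ we fix a function $f_z$ that represents $z$ as in the definition of $Z_a(\nu)$, with $f_0=0$. Let $\bar\nu$ be the product of $\nu$ and the uniform measure on $\{-1,1\}$.

\begin{lemma}\label{lm:zonoid}
Let $\eps>0$ and $a:=e^\eps-1$. There is an $(\eps,0)$-DP mechanism that, on input $z_1,\ldots,z_n\in Z_a(\nu)$, outputs $W$ with $\E W=\sum_iz_i$ and $\|W-\E W\|_{L_2}\lesssim1+k\min\{a,1\}$.
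\end{lemma}
\begin{proof}
Let $f_i:=f_{z_i}/8$ and $\gamma:=\min\{a,1\}/8$, so that $|f_i|\le a/8$ and $\int|f_i|\,d\nu\le\gamma$. Define
\[
G(u,\sigma):=1+\sum_{i=1}^n\big(|f_i(u)|+\sigma f_i(u)\big),\qquad
T:=\int G\,d\bar\nu=1+\sum_{i=1}^n\int|f_i|\,d\nu.
\]
Sample $(u,\sigma)$ with density $G/T$ with respect to $\bar\nu$. Let $\xi$ be an independent standard Laplace variable, and output $W:=8(T+\xi)\,\sigma u$. By independence,
\[
\E W=8\int G(u,\sigma)\,\sigma u\,d\bar\nu=8\sum_i\int f_i(u)\,u\,d\nu=\sum_iz_i.
\]
The error bound holds because $\E\|W\|^2\le64(T^2+2)$ and $T\le1+\gamma k$.

For privacy, let $G'$ and $T'$ come from a neighboring input. Each term of the sum defining $G$ lies in $[0,a/4]$, and $G'\ge1$, so $G\le(1+a/4)G'$. Also $|T-T'|\le\gamma$ and $T\ge1$, so $T'/T\le e^\gamma$. Hence the joint density of $(u,\sigma,T+\xi)$ changes by a factor of at most $(1+a/4)e^{2\gamma}$. For $a\le1$ this is at most $e^{a/2}\le1+a$. For $a\ge1$ it equals $(1+a/4)e^{1/4}\le1+a$. Since $1+a=e^\eps$, the mechanism is $(\eps,0)$-DP.
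\end{proof}

In the Euclidean norm, averaging several samples improves the dependence on $k$.

\begin{lemma}\label{lm:euclid}
Let $\|\cdot\|$ be the $\ell_2$ norm and $0<\eps\le1$. There is an $(\eps,0)$-DP mechanism that, on input $z_1,\ldots,z_n\in Z_\eps(\nu)$, outputs $W$ with $\E W=\sum_iz_i$ and $\|W-\E W\|_{L_2}\lesssim\sqrt{1+\eps k}$.
\end{lemma}
\begin{proof}
Let $\gamma:=\eps/8$, $T:=1+\gamma k$, $z:=\sum_iz_i$, and $F:=\sum_if_{z_i}/8$. Then $|F|\le T$ and $\|z\|\le8T$. Let $S:=|T+\xi|$ for a standard Laplace variable $\xi$, and define
\[
\kappa(T):=\E\Big[\frac{S}{S+T}\Big],\qquad h(s,T):=\frac1{\kappa(T)(s+T)}.
\]
The event $\xi\ge0$ shows that $\kappa(T)\ge\frac14$. For fixed $\xi$, the derivative of $S/(S+T)$ in $T$ is $(\pm T-S)/(S+T)^2$, so $|\kappa'(T)|\le1/T$. Therefore
\begin{equation}\label{eq:h}
h(s,T)\le\frac4{s+T},\qquad\Big|\frac{\partial h}{\partial T}(s,T)\Big|\le\frac{20}{T(s+T)}.
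\end{equation}
The mechanism samples $S$. It then draws $\lceil S\rceil$ independent pairs $(u_j,\sigma_j)$ with density $1+\sigma F(u)h(S,T)/8$ with respect to $\bar\nu$. By \eqref{eq:h} this density lies in $[\frac12,\frac32]$. The output $W$ is $64S$ times the average of the vectors $\sigma_ju_j$.

We have $\E[W\mid S]=\frac{S}{\kappa(T)(S+T)}\,z$, so $\E W=z$. Since $|\frac S{S+T}-\frac12|\le\frac{|\xi|}{2T}$, the total variance of $\E[W\mid S]$ is at most $8\|z\|^2/T^2\le512$. The conditional total variance of $W$ is at most $64^2S$, and $\E S\le T+1$. This proves the error bound.

For privacy, note that releasing $S$ is $(\gamma,0)$-DP. Fix $S=s$, and consider neighboring inputs, ordered so that $T\le T'\le T+\gamma$. Since $|F-F'|\le2\gamma$, \eqref{eq:h} gives
\[
|Fh(s,T)-F'h(s,T')|\le T\cdot\frac{20\gamma}{T(s+T)}+2\gamma\cdot\frac4{s+T}=\frac{28\gamma}{s+T}.
\]
So the log-density of each pair changes by at most $7\gamma/(s+T)$. There are $\lceil s\rceil\le s+T$ pairs, and the total privacy loss is at most $\gamma+7\gamma=\eps$.
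\end{proof}

\begin{lemma}\label{lm:disclose}
Let $0<\delta\le1$. There is a $(0,\delta)$-DP mechanism that, on input $u_1,\ldots,u_n\in B$, outputs $W'$ with $\E W'=\sum_iu_i$. If $k\delta\le1$, or if the norm is $\ell_2$, then $\|W'-\E W'\|_{L_2}\lesssim\sqrt{k/\delta}$.
\end{lemma}
\begin{proof}
Output $W':=\frac1\delta\sum_i\chi_iu_i$ for independent Bernoulli$(\delta)$ variables $\chi_i$. The $i$-th input is ignored with probability $1-\delta$, which gives privacy. In any norm $\E\|W'\|^2\le k/\delta+k^2$, and in $\ell_2$ the total variance is at most $k/\delta$.
\end{proof}

We now apply these mechanisms to the differences between the input and a reference dataset.

\begin{theorem}\label{thm:ub}
Let $X\in K^n$. In any norm, if $r\min\{\eps,1\}\le1$ and $r\delta\le1$, then
\[
\opt_r(X)\lesssim\Lambda_{e^\eps-1,\sqrt{\delta/r}}(K)/n.
\]
Moreover, the upper bound in \eqref{eq:rad1} holds under the assumptions of Theorem~\ref{thm:radius}.
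\end{theorem}
\begin{proof}
Let $a:=e^\eps-1$ and $b:=\sqrt{\delta/r}$, and suppose that $K-K\subseteq\lambda(Z_a(\nu)+bB)$. For each $v\in K-K$ fix a decomposition $v=\lambda(z(v)+b\,u(v))$, where $z(v)\in Z_a(\nu)$, $u(v)\in B$, and $z(0)=u(0)=0$. On input $X'$, apply Lemma~\ref{lm:zonoid} to the vectors $z(x_i'-x_i)$ and Lemma~\ref{lm:disclose} to the vectors $u(x_i'-x_i)$, and output
\[
\mu(X)+\frac\lambda n\,(W+bW').
\]
The term $bW'$ is omitted if $\delta=0$. Since $X$ is a constant of the mechanism, this is $(\eps,\delta)$-DP, and its expectation is $\mu(X')$. If $\dist(X,X')\le r$, then $k\le r$ in both lemmas, and the error is $O(\lambda/n)$.

For \eqref{eq:rad1}, use the same construction with $a:=\eps$. Replacing Lemma~\ref{lm:zonoid} by Lemma~\ref{lm:euclid} gives error $O(\sqrt{1+\eps r}\,\lambda/n)$.

Alternatively, if $\delta>0$, use Lemma~\ref{lm:disclose} with $\delta/2$, and let $W$ be $\sum_iz(x_i'-x_i)$ plus Gaussian noise of covariance $(2\eps/s)^2\Sigma_\nu$, where $s:=\eps/\sqrt{8\log(2\eps/\delta)}$. By \eqref{eq:ellipsoid}, changing one point shifts the mean of $W$ by at most $s$ in the Mahalanobis norm of the noise. The privacy loss is then distributed as $s_1g+s_1^2/2$, for some $s_1\le s$ and $g\sim N(0,1)$. Since $s\le\eps\le1$,
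\[
\E\big(1-e^{\eps-s_1g-s_1^2/2}\big)_+\le\E(s_1g-\eps/2)_+\le s\,e^{-\eps^2/(8s^2)}\le\delta/2.
\]
So $W$ is $(\eps,\delta/2)$-DP. As $\tr\Sigma_\nu\le1$, the error is $O(\sqrt{\log(\eps/\delta)}\,\lambda/n)$.
\end{proof}

\subsection{Duality}

The following dual certificate for $\Lambda$ will be used in Section~\ref{sect:large}.

\begin{lemma}\label{lm:dual}
Let $\|\cdot\|$ be the $\ell_2$ norm and $\eta>0$. There is a finitely supported random pair $(\theta,x)\in\R^d\times K$ such that
\[
\E[\theta\theta^T]\preceq I,\qquad\|\theta\|\le2/\eta,\qquad\E[\theta x^T]\succeq0,\qquad\E\ip\theta x\ge\Lambda_{1,\eta}(K)/9.
\]
\end{lemma}
\begin{proof}
Let $\lambda:=\Lambda_{1,\eta}(K)/3>0$, and let $M\succeq0$ have $\tr M\le1$. Suppose that $w_K(\theta)\le\lambda(\|M^{1/2}\theta\|+\eta\|\theta\|)$ for all $\theta$. Then $K-K\subseteq\lambda(M^{1/2}B+\eta B)$, and part~1 of Lemma~\ref{lm:gamma} gives $\Lambda_{1,\eta}(K)\le2\lambda$, which is false. So for each such $M$ there is a $\theta$ with
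\[
w_K(\theta)=\lambda\qquad\text{and}\qquad\theta^TM\theta+\eta^2\|\theta\|^2<1.
\]
By compactness, finitely many $\theta$ serve for all $M$. The minimax theorem gives a distribution on them with $\|\E\theta\theta^T\|_{op}+\eta^2\E\|\theta\|^2\le1$.

Replace $\theta$ by $0$ when $\|\theta\|>2/\eta$, which happens with probability at most $\frac14$, and then multiply $\theta$ by an independent random sign. Now $\E h_K(\theta)=\frac12\E w_K(\theta)\ge\frac38\lambda$. Choosing $x\in K$ to nearly maximize $\ip\theta x$ gives $\E\ip\theta x\ge\lambda/3$.

Finally, by the polar decomposition, there is an orthogonal matrix $O$ such that $O\,\E[\theta x^T]$ is symmetric and positive semidefinite. Its trace is the nuclear norm of $\E[\theta x^T]$, which is at least $\E\ip\theta x$. Replace $\theta$ by $O\theta$.
\end{proof}

\section{Lower Bound for Small Neighborhoods}

The key lemma extracts a zonoid from the output distribution of an unbiased mechanism.

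\begin{lemma}\label{lm:contain}
Let $(P_x)_{x\in K}$ be pairwise $(\eps,\delta)$-indistinguishable distributions on $\R^d$, where $P_x$ has mean $x$ and $\E_{Y\sim P_x}\|Y-x\|^2\le\rho^2$. Then
\[
\Lambda_{e^\eps-1,\sqrt\delta}(K)\le4\rho+2\Delta.
\]
\end{lemma}
\begin{proof}
Translate so that $0\in K$. Put $a:=e^\eps-1$, $\lambda:=2\rho+\Delta$, $Q:=P_0$, and $\rho_0:=\E_{Y\sim Q}\|Y\|\le\lambda$. If $\rho_0>0$, let $\tilde Q$ be the probability measure with density $\|y\|/\rho_0$ with respect to $Q$, and let $\nu$ be the law of $U:=Y/\|Y\|$ for $Y\sim\tilde Q$. If $\rho_0=0$, let $\nu$ be arbitrary. Note that $\nu$ is chosen once for all points of $K$.

Fix $x\in K$, and let $p$ and $q$ be the densities of $P_x$ and $Q$ with respect to $P_x+Q$. Let $\tilde p$ be $p$ clipped to the interval $[e^{-\eps}q,e^\eps q]$. Then $\tilde p-q=fq$ for a function $f$ with $|f|\le a$ and $|f|q\le|p-q|$. The means of $P_x$ and $Q$ are $x$ and $0$, so
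\begin{equation}\label{eq:split}
x=\int y\,fq+\int y\,(p-\tilde p).
\end{equation}
The positive and negative parts of $p-\tilde p$ are bounded by $p$ and $q$ respectively, and each has integral at most $\delta$. By Cauchy--Schwarz, the second term of \eqref{eq:split} has norm at most $\sqrt\delta(\rho+\Delta)+\sqrt\delta\rho=\sqrt\delta\lambda$.

The first term of \eqref{eq:split} vanishes if $\rho_0=0$. Otherwise it equals $\lambda\int\tilde f(u)\,u\,d\nu(u)$, where
\[
\tilde f(u):=\frac{\rho_0}\lambda\,\E_{Y\sim\tilde Q}[f(Y)\mid U=u].
\]
We have $|\tilde f|\le a$ and
\[
\int|\tilde f|\,d\nu\le\frac1\lambda\int\|y\|\,|f|q\le\frac1\lambda\int\|y\|\,(p+q)\le1.
\]
Thus $K\subseteq\lambda(Z_a(\nu)+\sqrt\delta B)$. This set is convex and symmetric, so twice it contains $K-K$.
\end{proof}

\begin{theorem}\label{thm:lb}
Let $X\in K^n$. In any norm, and for all $\eps>0$ and $\delta\in[0,1]$,
\[
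\Lambda_{e^\eps-1,\sqrt\delta}(K)\le4n\opt_1(X)+2\Delta.
\]
If $\eps\le1$ and $\delta\le\frac12$, then $\Delta\le5n\opt_1(X)$. If $r\eps\le1$ and $r\delta\le\frac16$, then
\[
\Lambda_{\eps,\sqrt{\delta/r}}(K)\le28\,n\opt_r(X).
\]
\end{theorem}
\begin{proof}
Let $\mech$ be unbiased and $(\eps,\delta)$-DP, with error at most $\alpha$ within distance $r$ of $X$. For $x\in K$, let $X^x$ be $X$ with its first $r$ points replaced by $x$. Let $P_x$ be the law of
\[
\frac1r\Big(n\,\mech(X^x)-\sum_{i>r}x_i\Big).
\]
It has mean $x$ and root mean squared error at most $\rho:=n\alpha/r$. For $r=1$, the first two claims follow from Lemmas~\ref{lm:contain} and~\ref{lm:twopoint}.

If $r\eps\le1$ and $r\delta\le\frac16$, then the $P_x$ are pairwise $(r\eps,3r\delta)$-indistinguishable by group privacy. So $\Delta\le5\rho$ by Lemma~\ref{lm:twopoint}. We have $e^{r\eps}-1\le2r\eps$ and $\sqrt{3r\delta}\le2r\sqrt{\delta/r}$. Hence \eqref{eq:basic} and Lemma~\ref{lm:contain} give
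\[
\frac1{2r}\Lambda_{\eps,\sqrt{\delta/r}}(K)\le\Lambda_{e^{r\eps}-1,\sqrt{3r\delta}}(K)\le14\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ellp}]
The first statement of Theorem~\ref{thm:main} follows from Theorems~\ref{thm:ub} and~\ref{thm:lb} with $r=1$, together with the inequality $\Delta\le2\Lambda_{e^\eps-1,\sqrt\delta}(K)$ from \eqref{eq:basic}. If $\eps\le1$ and $\delta\le\frac12$, then $\Delta/n\le5\opt_1(X)$. Also $\eps\le e^\eps-1\le2\eps$, so by \eqref{eq:basic} we may replace $e^\eps-1$ by $\eps$. This proves the second statement.

The two bounds of Theorem~\ref{thm:ellp} now follow from \eqref{eq:gamma}. For the cube, \eqref{eq:basic} also gives $\Lambda_{\eps,\sqrt\delta}(K)\le2d^{1/p}/\sqrt\delta=2\Gamma_p(K)/\sqrt{d\delta}$, so the lower bound is tight.
\end{proof}

\section{Lower Bounds for Large Neighborhoods}\label{sect:large}

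We first treat $\eps=1$, and reduce to this case in Section~\ref{sect:reduce}. Until then, $\|\cdot\|$ is the $\ell_2$ norm, $K$ is translated so that $0\in K$, and $0<\delta\le c_0$ for a sufficiently small absolute constant $c_0$. We consider a $(1,\delta)$-DP mechanism $\cS$ on $K^N$ that estimates the sum of its input. Its error vector is $\cE:=\cS(x_1,\ldots,x_N)-\sum_ix_i$.

\subsection{A Correlation Inequality}

In both lower bounds, $s_j$ is the sum of the $j$-th group of input points, and $\psi_j$ is a test vector correlated with it. Then $\cE+s_j$ is the output of $\cS$ minus the points outside the group.

\begin{lemma}\label{lm:corr}
Let $\cE,\psi_1,\ldots,\psi_m,s_1,\ldots,s_m$ be square integrable random vectors, with $\|\cE\|_{L_2}\le\rho$ and $\|s_j\|\le\beta$. Let $V_j:=(\cE+s_j)/\|\cE+s_j\|$, with $0/0:=0$, and let $R_j:=\ip{\psi_j}{V_j}$. Let $\Psi$ be the matrix with columns $\psi_j$. For $T>0$, let $I_j$ be the indicator of $R_j>T$. Then
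\begin{align*}
\frac1m\sum_j\E\ip{\psi_j}{\cE+s_j}\ \le\ &(\rho+\beta)\max_j\Big(\int_0^{T^2}\Pr[R_j>\sqrt u\,]\,du\Big)^{1/2}\\
&+\frac\rho m\Big(\E\Big[\|\Psi\|_{op}^2\sum_jI_j\Big]\Big)^{1/2}
+\max_j\big(\E\ip{\psi_j}{s_j}^2\cdot\E I_j\big)^{1/2}.
\end{align*}
\end{lemma}
\begin{proof}
Pointwise,
\[
\ip{\psi_j}{\cE+s_j}\le\|\cE+s_j\|\min\{(R_j)_+,T\}+I_j\ip{\psi_j}{\cE}+I_j\ip{\psi_j}{s_j}.
\]
Average over $j$, and apply Cauchy--Schwarz to each of the three terms. For the middle one, use $\|\sum_jI_j\psi_j\|^2\le\|\Psi\|_{op}^2\sum_jI_j$.
\end{proof}

\subsection{Lower Bound from $\Lambda$}

\begin{lemma}\label{lm:lambdalb}
If $\E[\cE]=0$ and $\|\cE\|_{L_2}\le\rho$ on every input, then $\rho\gtrsim\Lambda_{1,\sqrt{\delta/N}}(K)$.
\end{lemma}
\begin{proof}
Let $\eta:=\sqrt{\delta/N}$ and $\Lambda:=\Lambda_{1,\eta}(K)$. Draw independent copies $(\theta_j,x_j)$, $j\le N$, of the pair from Lemma~\ref{lm:dual}, and run $\cS$ on $(x_1,\ldots,x_N)$. We apply Lemma~\ref{lm:corr} with $m:=N$, $s_j:=x_j$, $\beta:=\Delta$, $T:=\delta^{-1/2}$, and
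\[
\psi_j:=H_j\theta_j,\qquad H_j:=\Big(I+\eta^2\sum_{l\ne j}\theta_l\theta_l^T\Big)^{-1}.
\]
The purpose of $H_j$ is to keep $\|\Psi\|_{op}$ small.

\emph{The left hand side.} The matrix $H_j$ is independent of $(\theta_j,x_j)$, and $I-\eta^2\sum_{l\ne j}\theta_l\theta_l^T\preceq H_j\preceq I$. So $\E H_j\succeq(1-\delta)I$. Since $\cS$ is unbiased and $\E[\theta_jx_j^T]\succeq0$,
\[
\E\ip{\psi_j}{\cE+x_j}=\tr\big(\E[H_j]\,\E[\theta_jx_j^T]\big)\ge(1-\delta)\Lambda/9.
\]

\emph{The first term.} Define $V_j'$ like $V_j$, but from a run of $\cS$ with $x_j$ replaced by $0$. The pair $(H_j,V_j')$ is independent of $\theta_j$, so $\E\ip{\psi_j}{V_j'}^2\le1$. Applying privacy conditionally on all the pairs $(\theta_l,x_l)$ gives
\[
\Pr[R_j>u]\le e\Pr[\ip{\psi_j}{V_j'}>u]+\delta.
\]
Hence the integral in Lemma~\ref{lm:corr} is at most $e+\delta T^2\le4$, and $\E I_j\le e/T^2+\delta\le4\delta$.

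\emph{The second term.} Let $\Theta$ have columns $\theta_j$, and let $H:=(I+\eta^2\Theta\Theta^T)^{-1}$. By the Sherman--Morrison formula, $\psi_j=(1+\eta^2\theta_j^TH_j\theta_j)\,H\theta_j$, and the scalar factor lies in $[1,5]$. The singular values of $H\Theta$ have the form $s/(1+\eta^2s^2)\le1/(2\eta)$. So $\|\Psi\|_{op}\le5/(2\eta)$, and the second term is at most $\frac\rho N\cdot\frac5{2\eta}\sqrt{4N\delta}=5\rho$.

\emph{The third term.} For every $\lambda>\Lambda$ there is a $\nu$ such that
\[
|\ip{\psi_j}{x_j}|\le w_K(\psi_j)\le\lambda\Big(\int|\ip{\psi_j}u|\,d\nu(u)+\eta\|\psi_j\|\Big).
\]
Since $\E[\psi_j\psi_j^T]\preceq I$ and $\|\psi_j\|\le2/\eta$, we get $\E\ip{\psi_j}{x_j}^2\le9\Lambda^2$.

Altogether, $(1-\delta)\Lambda/9\le2(\rho+\Delta)+5\rho+6\sqrt\delta\Lambda$. The lemma follows, because $\Delta\le5\rho$ by Lemma~\ref{lm:twopoint} and $\delta\le c_0$.
\end{proof}

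\subsection{Lower Bound from Gaussian Width}

We state this bound for the average error under a prior, and also for biased mechanisms, as needed in Section~\ref{sect:uniform}. We use the fact that a $d\times m$ matrix $\Psi$ of independent standard Gaussians satisfies $\Pr[\|\Psi\|_{op}>\sqrt d+\sqrt m+u]\le e^{-u^2/2}$ for $u\ge0$~\cite[Theorem~II.13]{DS01}.

\begin{lemma}\label{lm:gausslb}
Let $\ell:=\ell^*(K)$ and $\tau:=\min\{N,\log(1/\delta),\ell^2/\Delta^2\}$. There is a finitely supported distribution $\pi$ on $K^N$, not depending on $\cS$, with the following property. If $\cS$ is unbiased, or if $N\ge d$, then on an input drawn from $\pi$,
\[
\|\cE\|_{L_2}\gtrsim\ell\,\min\Big\{\sqrt\tau,\ \sqrt{\frac N{d\delta}}\Big\}.
\]
\end{lemma}
\begin{proof}
Let $k:=\max\{1,\lfloor c_1\tau\rfloor\}$, for a small absolute constant $c_1\le\frac12$ chosen at the end. Then $k\gtrsim\tau$, $k\le N$, and $k\le\frac12\log(1/\delta)$. Let $m:=\lfloor N/k\rfloor\ge N/(2k)$. Choose a finite set $K'\subseteq K$ with $\ell^*(K')\ge0.9\ell$, and let $\phi(g)$ be the first maximizer of $\ip gx$ over $x\in K'$.

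Draw independent standard Gaussian vectors $\psi_j$ and $\zeta_{j,i}$, for $j\le m$ and $i\le k$, and set
\[
x_{j,i}:=\phi\Big(\frac{\psi_j+\zeta_{j,i}}{\sqrt2}\Big),\qquad s_j:=\sum_{i=1}^kx_{j,i}.
\]
Let $\pi_0$ be the law of the dataset formed by the $x_{j,i}$ and $N-mk$ zeros. Let $\pi$ be the equal mixture of $\pi_0$ and the uniform distribution on two neighboring datasets whose sums are at distance at least $\Delta/2$. Let $\rho^2$ be twice the mean squared error under $\pi$, which we may assume is finite. Then $\|\cE\|_{L_2}\le\rho$ under $\pi_0$, and $\Delta\lesssim\rho$ by Lemma~\ref{lm:twopoint}.

We apply Lemma~\ref{lm:corr} under $\pi_0$, with $\beta:=k\Delta$ and $T:=3ku_0$, where $u_0:=\sqrt{2\log(1/\delta)}$.

\emph{The left hand side.} For $g=(\psi_j+\zeta_{j,i})/\sqrt2$ we have $\E[\psi_j\mid g]=g/\sqrt2$. So $\E\ip{\psi_j}{s_j}=k\ell^*(K')/\sqrt2\ge0.6k\ell$. The quantity $\E\ip{\frac1m\sum_j\psi_j}{\cE}$ is zero if $\cS$ is unbiased. If $N\ge d$, its absolute value is at most $\rho\sqrt{d/m}\le\rho\sqrt{2k}$.

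\emph{The first term.} If group $j$ is replaced by zeros, then $V_j$ becomes independent of $\psi_j$. So group privacy gives $\Pr[R_j>u]\le e^k(e^{-u^2/2}+\delta)$ for $u>0$, and
\[
\int_0^{T^2}\Pr[R_j>\sqrt u\,]\,du\le2k+2+T^2e^k\delta\le5k.
\]
Here we used $T^2e^k\delta\le4.5\sqrt\delta\log^3(1/\delta)\le1$.

\emph{The probability that $R_j>T$.} The bound above would lose a factor $e^k$ here, so we argue one point at a time. Write
\[
R_j=\Big\langle\psi_j-\sum_i\zeta_{j,i},\,V_j\Big\rangle+\sum_{i=1}^k\ip{\zeta_{j,i}}{V_j}.
\]
The Gaussian vector $\psi_j-\sum_i\zeta_{j,i}$ has covariance $(k+1)I$, and is uncorrelated with every $\psi_l+\zeta_{l,i}$. It is therefore independent of the dataset, and of $V_j$. So the first inner product exceeds $\sqrt{k+1}\,u_0$ with probability at most $\delta$.

If the single point $x_{j,i}$ is replaced by $0$, then $V_j$ becomes independent of $\zeta_{j,i}$. So privacy gives $\Pr[\ip{\zeta_{j,i}}{V_j}>u_0]\le e\delta+\delta$. Since $\sqrt{k+1}+k\le3k$, a union bound yields $\E I_j\le5k\delta$.

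\emph{The second term.} With $v:=\sqrt d+\sqrt m+u_0$, the tail bound for $\|\Psi\|_{op}$ gives
\[
\E[\|\Psi\|_{op}^2I_j]\le2v^2\,\E I_j+2\,\E(\|\Psi\|_{op}-v)_+^2\le10k\delta v^2+4\delta.
\]
The second term is thus $\lesssim\rho\sqrt{k\delta\,(d/m+\log(1/\delta))}\lesssim\rho\,(k\sqrt{d\delta/N}+\sqrt k)$.

\emph{The third term.} The function $h_K$ is $\Delta$-Lipschitz, so $\E h_K(\psi_j)^2\le\ell^2+\Delta^2$ by the Gaussian Poincar\'e inequality. Two-point subsets of $K$ show that $\Delta\le\sqrt{2\pi}\,\ell$. Since $|\ip{\psi_j}{s_j}|\le k\,w_K(\psi_j)$, the third term is at most $6k\ell\sqrt{5k\delta}\le0.1k\ell$.

Combining these estimates gives
\[
k\ell\le C\Big(\rho\sqrt k+\rho k\sqrt{d\delta/N}+k^{3/2}\Delta\Big)
\]
for an absolute constant $C$ that does not depend on $c_1$. If $k=1$, the last term is $O(\rho)$. If $k\ge2$, then $k\le c_1\ell^2/\Delta^2$, so $Ck^{3/2}\Delta\le k\ell/2$ for small enough $c_1$. In both cases $\rho\gtrsim\ell\min\{\sqrt k,\sqrt{N/(d\delta)}\}$.
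\end{proof}

\subsection{General Privacy Parameters}\label{sect:reduce}

We reduce to $\eps=1$ by repeating points. Let $q:=\lfloor1/\eps\rfloor\ge1/(2\eps)$ and $\delta':=e\delta/\eps$. Given an $(\eps,\delta)$-DP mechanism $\mech$, a dataset $X$, and an integer $N\le n/q$, define $\cS$ on $K^N$ as follows. Form $X'$ by replacing the first $qN$ points of $X$ with $q$ copies of each input point, and output
\begin{equation}\label{eq:repeat}
\frac1q\Big(n\,\mech(X')-\sum_{i>qN}x_i\Big).
\end{equation}
By group privacy, $\cS$ is $(1,\delta')$-DP. It is unbiased for the sum if $\mech$ is unbiased, and $\|\cE\|_{L_2}\le2\eps n\err(\mech,X')$. We choose $c\le\min\{c_0/e,e^{-5}\}$, so that $\delta'\le c_0$.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
The upper bound was proved in Theorem~\ref{thm:ub}.

Suppose that $r\eps\le1$. Then $r\delta\le c$, and the lower bound in \eqref{eq:rad1} follows from Theorem~\ref{thm:lb}. It implies \eqref{eq:rad2} by \eqref{eq:gamma}, because $t\le2$ and $\ell^*(K)\le\Gamma_2(K)$. The latter inequality holds since $\ell^*(AB_2^d)=\E\|A^Tg\|_2\le\sigma_2(A)$.

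Suppose that $r\eps>1$ and $\delta>0$. Use \eqref{eq:repeat} with $N:=\lfloor r/q\rfloor\ge\eps r/2$, so that $\dist(X,X')\le r$ on every input. We have $\sqrt{\delta'/N}\le(3/\eps)\sqrt{\delta/r}$, so \eqref{eq:basic} gives
\[
\Lambda_{1,\sqrt{\delta'/N}}(K)\ge\frac\eps3\,\Lambda_{\eps,\sqrt{\delta/r}}(K).
\]
Lemma~\ref{lm:lambdalb} now yields the lower bound in \eqref{eq:rad1}. Moreover, $\min\{N,\log(1/\delta')\}\gtrsim t$ and $N/(d\delta')\gtrsim\eps^2r/(d\delta)$, so Lemma~\ref{lm:gausslb} yields \eqref{eq:rad2}.

If $\delta=0$, the lower bound in \eqref{eq:rad1} follows from $\opt_r\ge\opt_1$, and \eqref{eq:rad2} follows by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
In part 1, the lower bound is \eqref{eq:rad2} with $\ell^*(B_2^d)\asymp\sqrt d$. The first two upper bounds follow from \eqref{eq:rad1} and \eqref{eq:gamma}. The third is achieved by adding noise with density proportional to $e^{-\eps n\|y\|_2/2}$~\cite{HT10}. The fourth is achieved by applying Lemma~\ref{lm:disclose} to the vectors $(x_i'-x_i)/2$.

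For parts 2 and 3, let $D$ be as in \eqref{eq:diag}. For each position $i$, fix a right inverse of $D:K\to DK$ that sends $Dx_i$ to $x_i$. Given a dataset over $DK$, apply these inverses, run a mechanism for $K$, and multiply the output by $D$. This preserves privacy and unbiasedness, and does not increase the Hamming distance from the reference dataset. Hence $\opt_r(X)$, for $K$ and $\ell_p$ error, is at least $\opt_r(DX)$, for $DK$ and $\ell_2$ error. Part 2 follows from \eqref{eq:rad1} and \eqref{eq:gamma}.

In part 3, the closed convex hull of $DK$ is also a zonoid. That is, it is a translate of $\lambda Z_1(\nu)$ for some $\lambda>0$ and some probability measure $\nu$ on the Euclidean unit sphere. By part~2 of Lemma~\ref{lm:gamma},
\[
\ell^*(DK)=\sqrt{2/\pi}\,\lambda\ge\sqrt{2/\pi}\ \Gamma_2(DK)=\sqrt{2/\pi}\ \Gamma_p(K).
\]
The Euclidean diameter of $DK$ is at most $\Delta$, and $r/(d\delta)\ge r/\eps^2\ge t/(2\eps^2)$. So \eqref{eq:rad2} gives the claim.
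\end{proof}

\section{Counterexamples to Uniform Optimality}\label{sect:uniform}

We prove Theorem~\ref{thm:uniform} by comparing our mechanisms with a worst-case lower bound. Its assumptions are in force throughout this section. They imply $L\ge5$ and $d\ge25$.

\begin{lemma}\label{lm:ball}
Let $m\ge L/2$ be an integer, and let $q:=\lfloor1/\eps\rfloor$. There is a finitely supported distribution on $(B_2^m)^{qm}$ under which every $(\eps,\delta)$-DP estimator of the sum, biased or not, has mean squared $\ell_2$ error $\gtrsim mL/\eps^2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:gausslb} to $B_2^m$, with $N:=m$ and parameter $\delta'=e^{1-L}$, and repeat each point $q$ times as in \eqref{eq:repeat}. Here $\ell\asymp\sqrt m$, $\tau\gtrsim L$, and $N/(m\delta')=e^{L-1}\ge L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
\emph{Part 1.} Let $k:=\lfloor\min\{p,\frac12\log_5d\}\rfloor\ge1$ and $M:=\lfloor d/5^k\rfloor\ge L/2$. Let $\mathcal N$ be a $\frac12$-net of the unit sphere of $\R^k$ with at most $5^k$ points. Define $J:(\R^k)^M\to\R^d$ by
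\[
J(y_1,\ldots,y_M):=\big(\ip{y_l}v\big)_{l\le M,\ v\in\mathcal N},
\]
padded with zeros, and let $K:=JB_2^{kM}$. The nonzero rows of $J$ are unit vectors, so $\Gamma_p(K)\le(5^kM)^{1/p}\le5M^{1/p}$. By Theorem~\ref{thm:ellp}, $\opt_1(X)\lesssim M^{1/p}/(\eps n)$ for every $X$.

On the other hand, $\max_{v\in\mathcal N}\ip{y_l}v\ge\frac12\|y_l\|_2$, so $\|Jy\|_p\ge\frac12M^{1/p-1/2}\|y\|_2$. Let $\mech$ have $\ell_p$ error at most $\alpha$ on all of $K^n$. Moving its output to a nearest point in the range of $J$ at most doubles the error. This gives a private mean estimator over $B_2^{kM}$ with $\ell_2$ error at most $4M^{1/2-1/p}\alpha$. Since $kM\le d$, Lemma~\ref{lm:ball} applies, after padding the dataset with zeros, and gives
\[
M^{1/2-1/p}\alpha\gtrsim\frac{\sqrt{kML}}{\eps n}.
\]
The competitive ratio of $\mech$ is therefore $\gtrsim\sqrt{kL}$, as claimed.

\emph{Part 2.} Let $m:=\lfloor L\rfloor$ and $M:=\lfloor d/m\rfloor$. Choose $M$ disjoint blocks of $m$ coordinates, with coordinate projections $\Pi_1,\ldots,\Pi_M$. Let $K$ be the union of the Euclidean unit balls of the blocks.

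For each block, independently, draw $qm$ points from the distribution in Lemma~\ref{lm:ball}. This uses $qmM\le n$ points, and we pad with zeros. Conditionally on the other blocks, $n\Pi_l\mech$ is a private estimator of the sum in block $l$. Adding the squared errors over the blocks shows that some dataset has $\err(\mech,X)^2\gtrsim dL/(\eps n)^2$.

It remains to bound $\opt_r(X)$ for an arbitrary $X$. By Lemma~\ref{lm:gamma}, $2B_2^m\subseteq(8\sqrt m/\eps)\,Z_{\eps/2}(\nu)$ for some $\nu$. On input $X'$, run the mechanism of Lemma~\ref{lm:euclid} in each block $l$, with parameter $\eps/2$, on the vectors $\frac{\eps}{8\sqrt m}\Pi_l(x_i'-x_i)$. Multiply the results by $8\sqrt m/(\eps n)$ and add $\mu(X)$. This mechanism is unbiased. It is $(\eps,0)$-DP, because replacing a point affects at most two blocks.

Let $k_l$ be the number of nonzero inputs in block $l$. If $\dist(X,X')\le r$, then $\sum_lk_l\le2r$, and the squared error is
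\[
\lesssim\sum_{l=1}^M\frac{m(1+\eps k_l)}{(\eps n)^2}\lesssim\frac{d+L\eps r}{(\eps n)^2}.
\]
So the squared competitive ratio is $\gtrsim dL/(d+L\eps r)\asymp\min\{L,\ d/(\eps r)\}$.
\end{proof}

The domain in part 2 has $\Gamma_2(K)\asymp\sqrt d$. For $\delta\le\eps^2/d$ and $\eps r\le d/L$ it therefore attains the lower end of \eqref{eq:rad1}. With the same parameters, the Euclidean ball attains the upper end, by Corollary~\ref{cor:radius}.

\end{document}
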